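\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}^{n-1}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\e}{\epsilon}
\newcommand{\tit}{{\tilde t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Klein-Gordon equations on Myers-Perry space-times]
{Localized energy estimates and scattering for Klein-Gordon equations
on higher dimensional Myers-Perry space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massive scalar fields can grow exponentially on a Kerr black hole,
however slowly it rotates. We show that this does not happen in higher
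dimensions. On $(1+n)$-dimensional Myers-Perry backgrounds with
$n\ge4$ and small angular momenta, solutions of the Klein-Gordon
equation have uniformly bounded energy and satisfy a localized energy
estimate. Neither the smallness condition nor the constants depend on
the mass of the field, and no symmetry is assumed. We deduce the same
bounds for waves on black strings and branes, scattering of every
finite energy solution to a free wave, and small data global existence
for cubic Klein-Gordon equations.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to prove uniform energy bounds and
localized energy estimates for the Klein-Gordon equation
\begin{equation}\label{KG}
 (\Box_g-\mu^2)u=f,\qquad \mu\ge0,
\end{equation}
on slowly rotating $(1+n)$-dimensional Myers-Perry black holes
\cite{MP}, $n\ge4$. For $n=3$ these are the Kerr black holes, and the
estimates are false. There, a field that is amplified by superradiance
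can be held near the black hole by its mass and amplified again.
Cardoso and Yoshida \cite{CY} predicted that this instability is absent
in higher dimensions, both for massive fields and for massless fields
on the associated black branes. We confirm the prediction for small
angular momenta, in a quantitative form that is uniform in $\mu$.

Let us recall the situation on Minkowski space-time. Set
\[
 \|u\|_{LE}=\sup_{R\ge1}R^{-1/2}\|u\|_{L^2_{t,x}(\{r\le R\})},
\]
and write $\partial u$ for the space-time gradient. If
$(-\partial_t^2+\Delta-\mu^2)u=0$ and $n\ge3$, then
\begin{equation}\label{flat}
 \|(\partial u,\mu u)\|_{L^\infty L^2}+\|\nabla_xu\|_{LE}
 +\|r^{-1}u\|_{LE}\lesssim\|(\partial u,\mu u)(0)\|_{L^2}.
\end{equation}
Bounds of this kind go back to \cite{M}. They are proved with a radial
multiplier, and the constant is independent of $\mu$ because the mass
term drops out of the commutator. See, e.g., \cite{KY} and \cite{KSS}
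for related estimates and their uses.

For $\mu=0$, much is known on black holes. Analogs of \eqref{flat}
were obtained on Schwarzschild space-times in \cite{BS}, \cite{BSt},
\cite{DR1}, \cite{MMTT}, on slowly rotating Kerr space-times in
\cite{AB}, \cite{DR3}, \cite{TT}, and on all subextremal Kerr
space-times in \cite{DRS}. Trapped null geodesics force a loss in each
of these \cite{Sb}. The higher dimensional Schwarzschild metrics were
treated in \cite{LM}, \cite{Schlue}. The result closest to ours is that
of Laul, Metcalfe, Tikare, and Tohaneanu \cite{LMTT}, for the wave
equation on $(1+4)$-dimensional Myers-Perry space-times with small
angular momenta. They locate the trapped null geodesics by counting
the roots of a radial potential, and then use a pseudodifferential
multiplier. For $n=4$, $\mu=0$, and large angular momenta, growing modes
are excluded in \cite{CPWZ}, and Price's law is proved in
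\cite{Peters} under the assumption of real mode stability.

A positive mass makes the timelike geodesics relevant as well. When
$n=3$, some of these are stably trapped. On every rotating subextremal
Kerr space-time there are masses for which \eqref{KG} has exponentially
growing finite energy solutions \cite{SR}. Without rotation one has
asymptotic completeness \cite{Bachelot} and pointwise decay \cite{PSV},
\cite{SV}. Even then, stable trapping rules out uniform energy decay
faster than logarithmic on five-dimensional black strings
\cite{Benomio}, where the Fourier modes along the string are massive
fields. For $n\ge4$ and $\mu>0$, the earlier work that we know of
concerns individual modes. Besides \cite{CY}, we mention \cite{LLLH},
which studies small masses on the singly rotating solution with $n=4$.
To our knowledge, a localized energy estimate was not available for
$\mu>0$ even in the static case, and uniform boundedness of the energy
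was not known for any nonzero rotation.

Our main result, Theorem \ref{main}, gives both of these for all
$n\ge4$, all $\mu\ge0$, and all sufficiently small values of the
$\lfloor n/2\rfloor$ rotation parameters. The energy, $\partial_ru$, and
$r^{-1}u$ are bounded as in \eqref{flat}, with no loss of derivatives.
The uniformity in $\mu$ yields the same bounds on black strings and
branes (Corollary \ref{branes}). We also prove that every finite energy
solution scatters to a free Klein-Gordon wave (Theorem
\ref{scattering}), and that cubic equations have global small solutions
(Theorem \ref{nonlinear}). We do not treat large angular momenta or
rates of decay, and we do not seek the microlocal refinements at the
trapped set that are given in \cite{TT}, \cite{LMTT}.

The main difficulty is that, as $\mu$ varies, trapping occurs at
arbitrarily large radii. There is then no fixed exterior region in
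which the equation is a small perturbation of the flat one. We instead
separate variables and count the turning points of the radial equation.
Outside a bounded range of frequencies for $n=4$, its potential has a
single barrier. For such potentials we prove an estimate that does not
depend on the height, location, or curvature of the barrier.
Superradiance is then absorbed using exponential weights in time, so
that no prior knowledge of mode stability is needed.

The article is organized in the following way. Section \ref{line}
contains the one-dimensional estimate. In Section \ref{metric}, we
introduce the metric, separate variables, and analyze the trapping.
The norms and the main theorem are given in Section \ref{spaces}, and
the theorem is proved in Section \ref{proof}. The last section is
devoted to scattering and to the nonlinear application. Until that
section, implicit constants depend only on $n$. Solutions of \eqref{KG}
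are taken to be real valued.

\section{Localized energy on the line}\label{line}

We call a smooth function $P:\R\to\R$ a \emph{single barrier with
constant $B$} if there is a continuous $\gamma\ge0$ with
$\int\gamma\,ds\le B$ and with the following property. Whenever
$P(s_0)\ge0$, there is a choice of sign for which
\begin{equation}\label{barrier}
 P\ge0\quad\text{and}\quad\pm P'\ge-\gamma P
 \qquad\text{on }\{\pm(s-s_0)\ge0\}.
\end{equation}
For example, any monotone function is a single barrier with constant $0$.

The next lemma uses the pointwise energy $|v'|^2+P|v|^2$. This is a
classical device, related to Sonin's theorem \cite[\S7.31]{Szego}. It
appears as a microlocal current in \cite{DR3}, \cite{DRS}; see also
\cite{CD} for repulsive potentials on the half-line.

\begin{lemma}\label{oneD}
If $P$ is a single barrier with constant $B$ and $v\in C_c^\infty(\R)$, then
\[
 \sup|v'|^2\le2(1+e^B)\int|v''+Pv|\,|v'|\,ds.
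\]
\end{lemma}

\begin{proof}
By taking real and imaginary parts, we may assume that $v$ is real. Let
$G=v''+Pv$, $I=\int|Gv'|\,ds$, and $Q=(v')^2+Pv^2$, so that
$Q'=P'v^2+2Gv'$.

If $P(s_0)\ge0$, then $\pm Q'\ge-\gamma Q-2|Gv'|$ on the half-line in
\eqref{barrier}. As $Q$ has compact support, Gronwall's inequality gives
\begin{equation}\label{allowed}
 v'(s_0)^2\le Q(s_0)\le2e^BI.
\end{equation}

Now suppose that $P(s_0)<0$ and $v'(s_0)\ne0$. After reflecting $s$ and
changing the sign of $v$ if necessary, we have $v(s_0)\ge0$ and
$v'(s_0)>0$. Let $s_1$ be the first point to the right of $s_0$ where
$v'=0$ or $P=0$. On $[s_0,s_1]$ we have $Pvv'\le0$, and so
$((v')^2)'\ge2Gv'$. Thus $v'(s_0)^2\le v'(s_1)^2+2I$. Either
$v'(s_1)=0$, or \eqref{allowed} applies at $s_1$.
\end{proof}

\section{The metric and its trapping}\label{metric}

Let $d=n-2\ge2$. We scale the Schwarzschild radius to $1$, and we assume
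that the rotation parameters satisfy $|a_i|\le\e\ll1$,
$1\le i\le\lfloor n/2\rfloor$. Put $A_{2i-1}=A_{2i}=a_i^2$, and $A_n=0$
if $n$ is odd. For $z\in\Sph\subset\R^n$, define
\begin{gather*}
 \rho_k=\frac1{r^2+A_k},\qquad F=r^2\sum_k\rho_kz_k^2,\\
 w=r^{d+1}\prod_i\Bigl(1+\frac{a_i^2}{r^2}\Bigr),\qquad
 H=\frac rw,\qquad N=1-H.
\end{gather*}
In Boyer-Lindquist coordinates, the metric of \cite{MP} is
\begin{equation}\label{MPmetric}
 g=-dt^2+\frac HF\alpha^2+\frac FN\,dr^2+\sum_k(r^2+A_k)\,dz_k^2,
\end{equation}
where $\alpha=dt-\sum_ia_i(z_{2i-1}dz_{2i}-z_{2i}dz_{2i-1})$. The
function $N$ has exactly one zero $r_+$ in $r\ge1/2$. It is simple,
satisfies $0\le1-r_+\lesssim\e^2$, and gives the event horizon.

We write $d\sigma$, $\nabla_z$, $\Delta_z$ for the measure, gradient, and
Laplacian of the round sphere. Let
$\Omega_{jk}=z_j\partial_k-z_k\partial_j$, $\Phi_i=\Omega_{2i-1,2i}$, and
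\[
 Z(r)=\sum_i\frac{a_i}{r^2+a_i^2}\Phi_i,\qquad K=\partial_t+Z(r),\qquad
 \A(r)=r^2\sum_{j<k}\rho_j\rho_k\Omega_{jk}^2.
\]
The last sum in \eqref{MPmetric} is the metric of an ellipsoid. Its
volume form is $wF^{1/2}d\sigma$, and by Lagrange's identity its inverse
is $F^{-1}r^2\sum_{j<k}\rho_j\rho_k\Omega_{jk}\otimes\Omega_{jk}$. With
respect to the sum of this metric and $-dt^2$, the form $\alpha$ is dual
to $-K$ and has squared length $-F$. The formulas for the inverse and
determinant of a rank one perturbation now show that the volume form of
$g$ is $Fw\,dt\,dr\,d\sigma$ and that
\begin{equation}\label{box}
 F\Box_g=w^{-1}\partial_rwN\partial_r-\frac HNK^2+\A(r)-F\partial_t^2.
\end{equation}

The separability of \eqref{KG} in all dimensions is due to \cite{FKK},
\cite{SK}. We need a version that permits the $a_i$ to coincide or
vanish. It follows from the commutativity of Uhlenbeck's integrals for
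the quantum Neumann system (see \cite{BT}), whose proof we recall.

\begin{lemma}\label{commute}
For fixed $\kappa\in\R$, the operators $\A(r)+\kappa F(r,\cdot)$, $r>0$,
commute with each other and with the $\Phi_i$.
\end{lemma}

\begin{proof}
They commute with $\Phi_i$ because $A_{2i-1}=A_{2i}$. For the other
assertion we regard the $A_k$ as free parameters, and by continuity we
may take them to be distinct. Then
\[
 \A(r)+\kappa F=r^2\sum_j\rho_jI_j,\qquad
 I_j=\kappa z_j^2+\sum_{k\ne j}\frac{\Omega_{jk}^2}{A_k-A_j}.
\]
The field $\Omega_{jk}$ commutes with $z_j^2+z_k^2$, so the terms of
$[I_j,I_k]$ that contain $\kappa$ cancel. It also commutes with
$\Omega_{jl}^2+\Omega_{kl}^2$ for $l\ne j,k$. With $p=A_k-A_j$ and
$q_l=A_l-A_k$, this leaves
\[
 [I_j,I_k]=\sum_{l\ne j,k}\Bigl(\frac1{pq_l}-\frac1{p(p+q_l)}
 -\frac1{q_l(p+q_l)}\Bigr)[\Omega_{jk}^2,\Omega_{kl}^2]=0.\qedhere
\]
\end{proof}

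Define $s\in\R$ on $r>r_+$ by $ds=dr/N$. From now on a prime denotes
$\partial_s=N\partial_r$. For $v=w^{1/2}u$ and $V=w^{-1/2}(w^{1/2})''$,
\eqref{box} gives
\begin{equation}\label{calP}
\begin{split}
 \mathcal Pv&:=NFw^{1/2}(\Box_g-\mu^2)u\\
 &\phantom{:}=v''-Vv-HK^2v+N\bigl(\A(r)-F(\partial_t^2+\mu^2)\bigr)v.
\end{split}
\end{equation}
Fix $\omega\in\R$ and let $\kappa=\omega^2-\mu^2$. The operators
$\A(r)+\kappa F$ are elliptic and self-adjoint on $L^2(d\sigma)$. By
Lemma \ref{commute}, they have an orthonormal basis of joint
eigenfunctions $S$, independent of $r$, with $\Phi_jS=im_jS$. For such
an $S$, set
\begin{gather*}
 L=\|\nabla_zS\|,\qquad\lambda^2=1+L^2,\qquad
 \zeta=\sum_j\frac{a_jm_j}{r^2+a_j^2},\\
 J=r^2\sum_{j<k}\rho_j\rho_k\|\Omega_{jk}S\|^2,\qquad
 \bar F=\int F|S|^2\,d\sigma.
\end{gather*}
The eigenvalue of $\A(r)+\kappa F$ on $S$ is $\kappa\bar F-J$. Hence
$\mathcal P$ acts on $e^{-i\omega t}v(s)S(z)$ by $v\mapsto v''+Pv$, where
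\begin{equation}\label{P}
 P=H(\omega-\zeta)^2+N(\kappa\bar F-J)-V=W\bigl((\omega-b)^2-U\bigr).
\end{equation}
Here
\[
 W=H+N\bar F,\qquad b=\frac{H\zeta}W,\qquad
 U=\mu^2\Bigl(1-\frac HW\Bigr)
 +\frac NW\Bigl(J-\frac{H\bar F\zeta^2}W\Bigr)+\frac VW.
\]

We next compare with the static case. Let $y=r^{-d}$. The following
expansions are uniform in $\omega$, $\mu$, and $S$, and they may be
differentiated twice with $r\partial_r$. Since $|m_j|\le L$ and
$\sum_{j<k}\|\Omega_{jk}S\|^2=L^2$, we have $\zeta=O(\e Lr^{-2})$ and
$J=L^2r^{-2}(1+O(\e^2r^{-2}))$. Each of $H/y$, $\bar F$, and $W$ is
$1+O(\e^2r^{-2})$, and
\[
 V=N\Bigl[\frac{d+1}{4r^2}\bigl(d-1+(d+1)y\bigr)+O(\e^2r^{-4})\Bigr].
\]
Consequently $U\approx N(\mu^2+\lambda^2r^{-2})$, $b=O(\e\lambda r^{-d-2})$, and
\begin{multline}\label{Uexp}
 U=(1-y)\Bigl[\mu^2+\frac{L^2}{r^2}
 +\frac{d+1}{4r^2}\bigl(d-1+(d+1)y\bigr)\Bigr]\\
 +O\bigl(\e^2(\mu^2r^{-d-2}+\lambda^2r^{-4})\bigr).
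\end{multline}

The turning points $P=0$ are the solutions of $\pm\omega=U_\pm(r)$,
where $U_\pm=\sqrt U\pm b$. To count them, we study the sign of
\[
 Y_\pm=2r^3\sqrt U\,\partial_rU_\pm=r^3(\partial_rU\pm2\sqrt U\,\partial_rb).
\]
By \eqref{Uexp},
\begin{gather}
 |Y_\pm-Y_0|\lesssim\e(\mu^2r^{-d}+\lambda^2r^{-2}),\label{Yerr}\\
 Y_0=d\mu^2r^{2-d}+L^2\bigl[(d+2)y-2\bigr]
 +\frac{d+1}2\bigl[(d+1)^2y^2-(d+2)y-(d-1)\bigr].\notag
\end{gather}
At $y=1$ the two brackets equal $d$ and $d^2$. We may therefore fix
$r_2>1$, depending only on $n$, so that for small $\e$
\begin{equation}\label{nearH}
 Y_\pm\gtrsim\mu^2+\lambda^2,\qquad\partial_rU\gtrsim\mu^2+\lambda^2
 \qquad\text{on }(r_+,r_2].
\end{equation}
On $r\ge r_2$ we have $|r\partial_r\sqrt U|\lesssim\mu+\lambda/r$, so
that \eqref{Yerr} holds there for $r\partial_r(Y_\pm-Y_0)$ as well.

\begin{lemma}\label{shape}
Let $\e$ be sufficiently small. Unless
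\begin{equation}\label{exc}
 n=4,\qquad L^2<2,\qquad\tfrac12<\mu^2<6,
\end{equation}
each of $U_\pm$ either increases on all of $(r_+,\infty)$ or increases up
to some point and decreases thereafter.
\end{lemma}

\begin{proof}
By \eqref{nearH}, it suffices to show on $r\ge r_2$ that either
$Y_\pm>0$ or $r^pY_\pm$ is strictly decreasing for some $p$.

For $d\ge3$, we compute
\[
 \bigl(r\partial_r+\tfrac12\bigr)Y_0=-d\bigl(d-\tfrac52\bigr)\mu^2r^{2-d}
 -L^2\bigl[(d+2)(d-\tfrac12)y+1\bigr]-\frac{d+1}2q(y),
\]
where
\[
 q(y)=(d+1)^2(2d-\tfrac12)y^2-(d+2)(d-\tfrac12)y+\tfrac12(d-1).
\]
The discriminant of $q$ is $(d+2)^2(d-\frac12)^2-(d+1)^2(4d-1)(d-1)$.
It is negative, since $d+2\le\frac54(d+1)$,
$d-\frac12\le\frac54(d-1)$, and $d-\frac12\le\frac14(4d-1)$. Thus
$q\gtrsim1$. The error \eqref{Yerr} can be absorbed, and
$r^{1/2}Y_\pm$ is strictly decreasing.

For $d=2$, the error is $O(\e(\mu^2+\lambda^2)y)$, and
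\[
 Y_0=2\bigl(\mu^2-L^2-\tfrac34\bigr)+(4L^2-6)y+\tfrac{27}2y^2.
\]
If $\mu^2\ge2\lambda^2$, then
$Y_0\ge2\mu^2-2L^2-\frac{13}6\ge\frac12\mu^2$, and so $Y_\pm>0$. If
$\mu^2\le2\lambda^2$ and $L^2\ge2$, then
\[
 -r\partial_rY_0=2y(4L^2-6+27y)\gtrsim\lambda^2y,
\]
and so $Y_\pm$ is strictly decreasing. If $\mu^2\le\frac12$, then
\[
 (r\partial_r+2)Y_0=4\bigl(\mu^2-L^2-\tfrac34\bigr)-27y^2\le-\lambda^2,
\]
and so $r^2Y_\pm$ is strictly decreasing. These three cases cover the
complement of \eqref{exc}.
\end{proof}

\begin{lemma}\label{single}
There is $c_0>0$ so that, for small $\e$, the function \eqref{P} is a
single barrier with constant $B\lesssim1$, unless \eqref{exc} holds and
$c_0\le|\omega|\le c_0^{-1}$.
\end{lemma}

\begin{proof}
Suppose first that \eqref{exc} fails, and let $P(s_0)\ge0$. Choose the
sign so that $h=\pm\omega-U_\pm$ is nonnegative at $s_0$. By Lemma
\ref{shape}, there is a half-line starting at $s_0$ along which $U_\pm$
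does not increase as we move away from $s_0$. On it $h\ge0$, and
\[
 P/W=h(h+2\sqrt U)\ge2h\sqrt U,\qquad
 (P/W)'=-2\sqrt U\,U_\pm'\mp2hb'.
\]
Thus \eqref{barrier} holds on this half-line with
\[
 \gamma=\frac{|W'|}W+\frac{|b'|}{\sqrt U}\lesssim N^{1/2}r^{-3},\qquad
 \int\gamma\,ds\lesssim\int_{r_+}^\infty N^{-1/2}r^{-3}\,dr\lesssim1.
\]

Now assume \eqref{exc}, so that $U\approx N$. If $|\omega|<c_0$, then
$P(s_0)\ge0$ implies $N(s_0)\lesssim(c_0+\e)^2$. For small $c_0$ and $\e$
this forces $r(s_0)<r_2$. By \eqref{nearH}, the argument above applies
on $s\le s_0$. If $|\omega|>c_0^{-1}$, then $P\approx\omega^2$ and
$|P'|\lesssim Nr^{-3}P$ everywhere, which again gives \eqref{barrier}.
\end{proof}

\section{Localized energy norms}\label{spaces}

As in \cite{MMTT}, \cite{TT}, \cite{LMTT}, we pose the Cauchy problem on
a space-like slice that crosses the event horizon. Fix $r_1\in(1,r_2)$
and a smooth function $0\le\theta(r)\le1$ that equals $1$ on a
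neighborhood of $\{r\le1\}$ and vanishes for $r\ge r_1$. If $\phi_i$ is
the angle in the $i$th plane of rotation, let
\[
 \tit=t-\int_r^{r_1}\frac{\theta H}N\,dr,\qquad
 \tilde\phi_i=\phi_i-\int_r^{r_1}\frac{\theta H}N\frac{a_i}{r^2+a_i^2}\,dr.
\]
We continue to write $z$ for the angular variable. The change of
coordinates is the identity for $r\ge r_1$. It preserves $\partial_t$,
$\Phi_i$, $F$, and $\A(r)$, and it replaces $\partial_r$ by
$\partial_r+\theta HN^{-1}K$. Thus
\begin{multline*}
 Fg^{-1}(du,du)=N(\partial_ru)^2+2\theta H\,\partial_ru\,Ku
 -H\frac{1-\theta^2H}N(Ku)^2\\
 +r^2\sum_{j<k}\rho_j\rho_k(\Omega_{jk}u)^2-F(\partial_tu)^2.
\end{multline*}
This extends smoothly across $r=r_+$, and $g^{-1}(d\tit,d\tit)\le-1$. For
$1/2<r_e<r_+$ we work in
\[
 \M=\{\tit\ge0,\ r\ge r_e\}.
\]
The surface $r=r_e$ is a space-like future boundary, so no boundary
condition is imposed there.

Let $\partial u=(\partial_tu,\partial_ru,r^{-1}\nabla_zu)$ in these
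coordinates. Lebesgue norms, including those in $\|\cdot\|_{LE}$, are
taken over $\M$ with the measure $r^{n-1}d\tit\,dr\,d\sigma$. The energy is
\[
 E[u](\tit)=\int_{r\ge r_e}\bigl(|\partial u|^2+\mu^2u^2\bigr)\,r^{n-1}dr\,d\sigma.
\]
It controls $\|r^{-1}u(\tit)\|_{L^2}^2$ by Hardy's inequality. We let
$\mathcal D$ be the space of smooth data $(u,\partial_tu)$ on
$\{r\ge r_e\}$ that vanish for large $r$. Its completion with respect to
$E$ is the space of finite energy data. Finally, we set
\[
 \|u\|_{LE^1_\mu}=\|\partial_ru\|_{LE}+\|r^{-1}u\|_{LE}
 +\|(\partial u,\mu u)\|_{L^2(\{r\le r_1\})}.
\]
The last term is confined to $r\le r_1$ because, already in the static
case, every radius beyond the photon sphere carries circular timelike
geodesics.

\begin{theorem}\label{main}
Let $n\ge4$. There are $\e>0$ and $r_e<r_+$, depending only on $n$, so
that the following holds whenever $\max|a_i|\le\e$ and $\mu\ge0$. If $u$
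solves \eqref{KG} in $\M$ with finite energy data and $f\in L^1L^2$, then
\begin{equation}\label{mainest}
 \sup_{\tit\ge0}E[u](\tit)+\|u\|^2_{LE^1_\mu}
 \lesssim E[u](0)+\|f\|_{L^1L^2}^2,
\end{equation}
and for every $R$,
\begin{equation}\label{local}
 \lim_{\tit\to\infty}\int_{r_e\le r\le R}
 \bigl(|\partial u|^2+u^2\bigr)\,dr\,d\sigma=0.
\end{equation}
If $f=0$ and $\partial_tu$ also has finite energy data, then
\begin{equation}\label{loss}
 \|r^{-1}(\partial u,\mu u)\|_{LE}^2\lesssim E[u](0)+E[\partial_tu](0).
\end{equation}
The implicit constants depend only on $n$.
\end{theorem}

In particular, no mass admits a growing mode or a nonzero time-periodic
solution of finite energy. Since the constants are independent of $\mu$,
we also obtain the following result for black strings and branes. It
should be contrasted with \cite{Benomio}, where $n=3$.

\begin{corollary}\label{branes}
Let $(\M,g)$ be as in Theorem \ref{main}, and let $\mathcal Y$ be a
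closed Riemannian manifold or a Euclidean space. Then \eqref{mainest} and
\eqref{loss} hold for the wave equation
$(\Box_g+\Delta_{\mathcal Y})u=f$ on $\M\times\mathcal Y$, with $\mu u$
replaced by $\nabla_{\mathcal Y}u$ and with every spatial $L^2$ norm also
taken over $\mathcal Y$.
\end{corollary}

\begin{proof}
Expand in eigenfunctions of $\Delta_{\mathcal Y}$, or take the Fourier
transform in $\mathcal Y$. Apply the theorem to each component, and use
Plancherel's theorem.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

By Duhamel's formula and density, it suffices to consider $f=0$ and data
in $\mathcal D$. We use the energy-momentum tensor
\[
 Q_{\alpha\beta}[u]=\partial_\alpha u\,\partial_\beta u
 -\tfrac12g_{\alpha\beta}(\partial^\gamma u\,\partial_\gamma u+\mu^2u^2),
\]
which is then divergence free. The first step is the red-shift estimate
of \cite{DR1}, \cite{DR2}. We include the computation in order to check
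that it is uniform in $\mu$.

\begin{lemma}\label{redshift}
There are $r_e<1<r_0<r_1$, with $\theta=1$ on $r\le r_0$, so that for
small $\e$ and all $T>0$,
\begin{multline*}
 E[u](T)+\|(\partial u,\mu u)\|^2_{L^2(\{\tit\le T,\ r\le r_1\})}\\
 \lesssim E[u](0)+\|(\partial u,\mu u)\|^2_{L^2(\{\tit\le T,\ r_0\le r\le r_1\})}.
\end{multline*}
\end{lemma}

\begin{proof}
First let all $a_i=0$. In the coordinates $(\nu,r,z)$, $\nu=t+s$, the
metric is $-N\,d\nu^2+2\,d\nu\,dr+r^2dz^2$. Take
$Y=p(r)\partial_\nu-q(r)\partial_r$ with $p>0$ and $q\ge0$. We require
$p=q=1$ and $\partial_rp=\partial_rq=k$ at $r=1$, and $p=1$, $q=0$ for
$r\ge r_1$. Then $g(Y,Y)=-Np^2-2pq<0$ for $r\ge1$. At $r=1$,
\begin{multline*}
 Q_{\alpha\beta}\nabla^\alpha Y^\beta=\frac d2(\partial_ru)^2
 +(n-1)\partial_ru\,\partial_\nu u+k(\partial_\nu u)^2\\
 +\frac{k+n-3}2|\nabla_zu|^2+\frac{k+n-1}2\mu^2u^2.
\end{multline*}
For a large fixed $k$, this is a positive definite form in
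$(\partial u,\mu u)$, and its coefficients do not involve $\mu$.

Now keep the expression for $Y$ in the coordinates $(\tit,r,z)$ fixed. If
$r_e$ and $r_0$ are close to $1$ and $\e$ is then taken small, the
form remains positive definite on $[r_e,r_0]$, and $Y$ is uniformly
timelike on $r\ge r_e$. Moreover $Y=\partial_t$ is Killing for
$r\ge r_1$. The lemma follows from the divergence theorem, since the
flux through $r=r_e$ is nonnegative.
\end{proof}

The radii $r_e<1<r_0<r_1<r_2$ are now fixed, and $\e$ will be chosen
last. By Gronwall's inequality, Lemma \ref{redshift} also gives
\begin{equation}\label{short}
 E[u](\tit)\lesssim E[u](0),\qquad0\le\tit\le1.
\end{equation}

The next two lemmas take place in $r>r_+$, in the Boyer-Lindquist
coordinates. There $\|\cdot\|$ denotes the $L^2$ norm for $ds\,d\sigma$,
and $\|\cdot\|_2$ the one for $dt\,ds\,d\sigma$. We begin with an
estimate that holds for all frequencies.

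\begin{lemma}\label{ode}
Let $P$ be given by \eqref{P}, with $\e$ small. For $v\in C_c^\infty(\R)$
and $G=v''+Pv$, we have
\[
 \sup|v'|^2+(\omega^2+\mu^2+\lambda^2)\int_{r_0\le r\le r_1}|v|^2\,ds
 \lesssim I:=\int|G|\bigl(|v'|+Nr^{-1}|v|\bigr)\,ds.
\]
\end{lemma}

\begin{proof}
We may take $v$ real. The bound $\sup|v'|^2\lesssim I$ follows from
Lemmas \ref{oneD} and \ref{single}, except when \eqref{exc} holds and
$c_0\le|\omega|\le c_0^{-1}$.

In that case, let $\varpi=\omega-\zeta(r_+)$. For $\e\ll c_0$ we have
$|\varpi|\approx1$ and $|P-\varpi^2|\lesssim N$. Thus
$Q=(v')^2+\varpi^2v^2$ satisfies $|Q'|\lesssim NQ+|Gv'|$. As $N\,ds=dr$,
integration from $s=-\infty$ gives, for every $R$,
\begin{equation}\label{inner}
 \sup_{r\le R}\bigl((v')^2+v^2\bigr)\le C_RI.
\end{equation}
In this range of parameters $P$ is a smooth function of
$r^{-2}\in[0,r_+^{-2}]$ with uniformly bounded derivatives. Hence
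$|P-\tilde P|\lesssim r^{-4}$, where $\tilde P=\kappa+c\,r^{-2}$ for some
constant $c$. The function $\tilde P$ is monotone, so Lemma \ref{oneD}
applies to it. Let $\tilde v=(1-\theta)v$ and $M=\sup|\tilde v'|$. Then
$|\tilde v|\lesssim rM$, and
\[
 \tilde v''+\tilde P\tilde v=(1-\theta)G-2\theta'v'-\theta''v+(\tilde P-P)\tilde v.
\]
Using \eqref{inner} for $r\le R$, where $R\ge r_1$, we find
\[
 M^2\lesssim I+(C_RI)^{1/2}M+R^{-2}M^2.
\]
Fixing $R$ large gives $M^2\lesssim I$. With \eqref{inner}, this proves
that $\sup|v'|^2\lesssim I$ in all cases.

For the second term, choose a smooth $\psi\ge0$ with compact support in
$1<r<r_2$ that equals $1$ on $[r_0,r_1]$. Integration by parts gives
\begin{align*}
 \int\psi Pv^2\,ds&=\int\bigl(\psi(v')^2+\psi'vv'+\psi Gv\bigr)\,ds,\\
 -\int\psi P'v^2\,ds&=\int\bigl(2\psi'(v')^2+\psi''vv'+G(2\psi v'+\psi'v)\bigr)\,ds.
\end{align*}
On the support of $\psi$, \eqref{P} and \eqref{nearH} show that
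\[
 -P'\ge c(\mu^2+\lambda^2)-C\e(\omega^2+\mu^2+\lambda^2),\qquad
 P\ge\tfrac12\omega^2-C(\mu^2+\lambda^2),
\]
with $c,C>0$. So $-P'+\delta P\gtrsim\omega^2+\mu^2+\lambda^2$ there, for
a small fixed $\delta$ and $\e\ll\delta$. On the same set
$|v|\lesssim(\int\psi v^2ds)^{1/2}+I^{1/2}$. Therefore
\[
 (\omega^2+\mu^2+\lambda^2)\int\psi v^2\,ds
 \lesssim I+I^{1/2}\Bigl(\int\psi v^2\,ds\Bigr)^{1/2},
\]
and the last term can be absorbed because $\lambda\ge1$.
\end{proof}

For functions of $(t,s,z)\in\R\times\R\times\Sph$, let
\begin{multline*}
 \|v\|_X^2=\sup_s\int|v'|^2\,dt\,d\sigma\\
 +\int_{r_0\le r\le r_1}\bigl(|\partial_tv|^2+|\nabla_zv|^2+(1+\mu^2)|v|^2\bigr)
 \,dt\,ds\,d\sigma.
\end{multline*}
We claim that
\begin{equation}\label{plancherel}
 \|v\|_X^2\lesssim\|\mathcal Pv\|_2\bigl(\|v'\|_2+\|Nr^{-1}v\|_2\bigr),
 \qquad v\in C_c^\infty.
\end{equation}
To see this, take the Fourier transform in $t$, and for each $\omega$
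expand $\hat v=\sum v_S(s)S$. By the ellipticity of $\A(1)$, and since
$\A(1)+\kappa F(1,\cdot)$ is diagonal in this basis,
\[
 \int|\nabla_z\hat v|^2\,d\sigma\lesssim\sum_S(L^2+|\kappa|)|v_S|^2.
\]
Now apply Lemma \ref{ode} to each $v_S$, sum over $S$, and integrate in
$\omega$. The Schwarz inequality and Plancherel's theorem give
\eqref{plancherel}.

We next introduce an energy on the slices $t=\text{const}$. Let
$\W=H+NF$ and $D=\partial_t+H\W^{-1}Z(r)$. The energy associated with
the vector field $T_\theta=\partial_t+\theta(r)Z(r_+)$ is
\begin{multline*}
 \E(t)=\frac12\int\Bigl[\W(Du)^2+2\W\,Du\,(T_\theta-D)u+(u')^2\\
 +N\Bigl(r^2\sum_{j<k}\rho_j\rho_k(\Omega_{jk}u)^2
 -\frac{HF}{\W}(Zu)^2+\mu^2Fu^2\Bigr)\Bigr]w\,ds\,d\sigma.
\end{multline*}
Both $T_\theta-D$ and $K-D$ are combinations of the $\Phi_i$ with
coefficients of size $\lesssim\e Nr^{-2}$. Also, integrating
$u^2\partial_r(r^d-r_+^d)$ by parts gives the Hardy inequality
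\[
 \int_{r_+}^\infty r^{-2}u^2\,w\,dr\lesssim\int_{r_+}^\infty N^2(\partial_ru)^2\,w\,dr.
\]
In terms of $v=w^{1/2}u$, it follows that
\begin{equation}\label{Eequiv}
 \E(t)\approx\int\Bigl[(Kv)^2+(v')^2
 +N\Bigl(\frac{|\nabla_zv|^2+v^2}{r^2}+\mu^2v^2\Bigr)\Bigr]ds\,d\sigma,
\end{equation}
and that $\|Dv\|^2\lesssim\E$. The deformation tensor of $T_\theta$ is
the symmetric product of $\nabla\theta$ and $Z(r_+)$. It is trace free,
of size $O(\e)$, and supported in $r_0\le r\le r_1$. So for solutions of
the homogeneous equation,
\begin{equation}\label{Egrowth}
 \Bigl|\frac{d\E}{dt}\Bigr|\lesssim\e\,\ell(t),\qquad
 \ell(t):=\int_{r_0\le r\le r_1}\bigl((v')^2+|\nabla_zv|^2+v^2\bigr)ds\,d\sigma
 \lesssim\E(t).
\end{equation}

\begin{lemma}\label{exterior}
Let $\e$ be small. If $\mathcal Pv=0$ for all $t\in\R$, with data in
$C_c^\infty(\R\times\Sph)$, then $\|v\|_X^2\lesssim\E(0)$.
\end{lemma}

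\begin{proof}
For $\eta>0$, let $\E_\eta(t)=\E(t)+\eta^2\|v(t)\|^2$. Call $\eta$
\emph{admissible} if there is $\eta_0<\eta$ so that
$\E_1(t)=O_v(e^{2\eta_0|t|})$ for every solution $v$ as in the lemma.
Since $Z$ is divergence free, $\frac d{dt}\|v\|^2=2\la Kv,v\ra$, and so
\begin{equation}\label{L2}
 \|v(t)\|\le\|v(0)\|+C\Bigl|\int_0^t\E^{1/2}\,d\tau\Bigr|.
\end{equation}
By \eqref{Egrowth} and \eqref{L2}, all large $\eta$ are admissible.

Fix an admissible $\eta$, and put
\[
 \varphi(t)=\frac1{\cosh\eta t},\qquad
 \mathcal I=\eta\int\varphi^2\E_\eta\,dt<\infty.
\]
By \eqref{calP},
$\mathcal P(\varphi v)=-\W(2\dot\varphi\,Dv+\ddot\varphi\,v)$. As
$|\dot\varphi|\le\eta\varphi$ and $|\ddot\varphi|\le\eta^2\varphi$, we
have $\|\mathcal P(\varphi v)\|_2^2\lesssim\eta\mathcal I$. The support
of $v$ is compact in $s$ on bounded time intervals. We may thus apply
\eqref{plancherel} to $\varphi v$, by cutting off to $|t|\lesssim k$ and
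letting $k\to\infty$. This gives
\begin{equation}\label{one}
 \int\varphi^2\ell\,dt\lesssim\|\varphi v\|_X^2
 \lesssim(\eta\mathcal I)^{1/2}(\eta^{-1}\mathcal I)^{1/2}=\mathcal I.
\end{equation}
In the other direction, note that $\varphi\approx e^{-\eta|t|}$. We use
\eqref{L2} with Young's inequality, and then \eqref{Egrowth} with
Fubini's theorem, to get
\begin{equation}\label{two}
 \mathcal I\lesssim\eta^2\|v(0)\|^2+\eta\int\varphi^2\E\,dt
 \lesssim\E_\eta(0)+\e\int\varphi^2\ell\,dt.
\end{equation}
The constants in \eqref{one} and \eqref{two} are independent of $\eta$
and $\mu$. For small $\e$ we conclude that
\begin{equation}\label{three}
 \mathcal I+\|\varphi v\|_X^2\lesssim\E_\eta(0).
\end{equation}

We now show that every $\eta>0$ is admissible, following the proof of
Datko's theorem \cite{Datko}. From \eqref{Egrowth}, \eqref{L2}, and
\eqref{three} we obtain $\E_\eta(t)\lesssim e^{2\eta|t|}\E_\eta(0)$. By
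translation in time,
\begin{equation}\label{four}
 \E_\eta(t)\lesssim e^{2\eta|t-\tau|}\E_\eta(\tau),\qquad t,\tau\in\R.
\end{equation}
Multiply this by $\eta e^{-2\eta|t|}$ and integrate over $\tau$ between
$0$ and $t$. The result is
\[
 \eta|t|e^{-2\eta|t|}\E_\eta(t)\lesssim\mathcal I\lesssim\E_\eta(0).
\]
Hence there is $C_0>1$, depending only on $n$, with
$\E_\eta(\pm C_0/\eta)\le e^{2(C_0-1)}\E_\eta(0)$. Iterating this bound
and using \eqref{four} for intermediate times, we see that every number
greater than $(1-C_0^{-1})\eta$ is admissible. Therefore all $\eta>0$ are
admissible. The lemma follows by letting $\eta\to0$ in \eqref{three} and
using Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $v=w^{1/2}u$, integration in $s$ from $r_0\le r\le r_1$ shows that
$\|v(\cdot,s,\cdot)\|_{L^2(dt\,d\sigma)}\lesssim r\|v\|_X$ for
$r\ge r_0$. Consequently
\begin{equation}\label{XtoLE}
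 \|(\partial u,\mu u,u)\|_{L^2(\{r_0\le r\le r_1\})}
 +\|1_{r\ge r_1}(\partial_ru,r^{-1}u)\|_{LE}\lesssim\|v\|_X.
\end{equation}
To prove \eqref{mainest}, it is enough to bound the left side of
\eqref{XtoLE} by $E[u](0)^{1/2}$. Indeed, Lemma \ref{redshift} then
controls the energy and $(\partial u,\mu u)$ on $r\le r_1$, and $u$ is
controlled there by integration in $r$. By a partition of unity and
Hardy's inequality, we may assume that the data are supported either in
$r\ge r_1$ or in $r\le r_2$.

In the first case, the slices $t=0$ and $\tit=0$ agree on the support of
the data. By finite speed of propagation, $u$ coincides in
$\M\cap\{r>r_+\}$ with the solution that has the same data on $t=0$.
Since $\E(0)\lesssim E[u](0)$, Lemma \ref{exterior} and \eqref{XtoLE}
give the required bound.

In the second case, take a smooth $\chi(\tit)$ that vanishes for
$\tit\le0$ and equals $1$ for $\tit\ge1$. The function
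$G=(\Box_g-\mu^2)(\chi u)=[\Box_g,\chi]u$ is supported where
$0\le\tit\le1$ and $r\lesssim1$. By \eqref{short},
$\|G\|_{L^2}^2\lesssim E[u](0)$. In $r>r_+$ we have $t\ge\tit$, and
$t-\tit\to\infty$ as $r\to r_+$. So $\chi u$ vanishes for $t\le0$ and has
compact support in $s$ on bounded intervals of $t$. Moreover
$t-\tit\lesssim1+|\log N|$, so that $N\lesssim e^{-ct}$ on the support
of $G$, for some $c>0$. Duhamel's formula in $t$, Lemma
\ref{exterior}, and the Schwarz inequality now give
\[
 \|w^{1/2}\chi u\|_X\lesssim\int_0^\infty\|NG(t)\|\,dt
 \lesssim\|N^{1/2}G\|_2\lesssim\|G\|_{L^2}\lesssim E[u](0)^{1/2}.
\]
We apply \eqref{XtoLE} to $\chi u$ and use \eqref{short} for
$\tit\le1$. This completes the proof of \eqref{mainest}.

For \eqref{loss}, only the region $r\ge r_1$ remains. The field
$\partial_t$ is uniformly timelike for $r\ge r_0$, so there
$g^{-1}(du,du)\ge c|\partial u|^2-C(\partial_tu)^2$. Let $\psi(r)$ be a
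cutoff to a dyadic region $r\approx R$, supported in $r\ge r_0$.
Integrating the divergence of $\psi^2u\nabla u$ between two slices gives
\begin{align*}
 \|\psi(\partial u,\mu u)\|_{L^2}^2
 &\lesssim\|(\partial_tu,R^{-1}u)\|_{L^2(\{r\approx R\})}^2+R\sup_\tit E[u](\tit)\\
 &\lesssim R^3\bigl(E[u](0)+E[\partial_tu](0)\bigr).
\end{align*}
In the last step we applied \eqref{mainest} to $u$ and $\partial_tu$.
Summation over the dyadic regions yields \eqref{loss}.

Finally, we apply \eqref{mainest} and \eqref{loss} to $u$ and
$\partial_tu$. They show that the integral in \eqref{local} and its
derivative are integrable in $\tit$, so the integral tends to zero. By
\eqref{mainest} and approximation, \eqref{local} extends first to finite
energy data, then to $f$ that vanish for large $\tit$, and then to all
$f\in L^1L^2$.
\end{proof}

\section{Scattering and a nonlinear application}

In this section $(\M,g)$ is as in Theorem \ref{main}, and constants may
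depend on $\mu$. We shall commute with the Carter-type operator
\[
 \C=\Delta_z+\Bigl(\sum_kA_kz_k^2\Bigr)(\partial_t^2+\mu^2).
\]
It is the limit of $r^2(\A(r)+\kappa F-\kappa)$ as $r\to\infty$, with
$\kappa$ replaced by $-(\partial_t^2+\mu^2)$. The identities of Lemma
\ref{commute} are polynomial in $\kappa$. It follows that $\C$ commutes
with $F(\Box_g-\mu^2)$, in either system of coordinates.

For large $r$ we use the Cartesian coordinates
$x_k=(r^2+A_k)^{1/2}z_k$. Then
$|dx|^2=F\,dr^2+\sum(r^2+A_k)dz_k^2$. So by \eqref{MPmetric},
\[
 \Box_g=-\partial_t^2+\Delta_x+\mathcal R,
\]
where $\mathcal R$ is of second order, and its coefficients and all
their derivatives are $O(r^{-2})$. Fix a large $R_0$ and a smooth
$\beta(r)$ that vanishes for $r\le2R_0$ and equals $1$ for $r\ge3R_0$.

\begin{theorem}\label{scattering}
Let $u$ solve \eqref{KG} with finite energy data and $f\in L^1L^2$. There
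is a unique finite energy solution $u_+$ of
$(-\partial_t^2+\Delta_x-\mu^2)u_+=0$ on $\R^{1+n}$ such that
\[
 \lim_{t\to\infty}\|(\partial_{t,x},\mu)(\beta u-u_+)(t)\|_{L^2(\R^n)}=0.
\]
\end{theorem}

Together with \eqref{local}, this describes all of the energy that does
not enter the black hole.

\begin{proof}
Uniqueness follows from conservation of the free energy. For existence,
\eqref{mainest} allows us to assume that $f$ vanishes for large $\tit$,
and hence that $f=0$. It also shows that the set of data for which $u_+$
exists is closed.

We claim that the data of the solutions
$\tilde u=(\partial_t^2+\mu^2)u$, where $u$ has data in $\mathcal D$,
are dense. Suppose that $\Psi$ is orthogonal to all of them in the energy
inner product. Let $k(\tit)$ be the inner product of $\Psi$ with the data
of $u$ at time $\tit$. The evolution preserves $\mathcal D$, so
$\ddot k+\mu^2k=0$. By \eqref{mainest} and \eqref{local}, $k(\tit)\to0$.
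Thus $k=0$, so $\Psi$ is orthogonal to $\mathcal D$, and $\Psi=0$. It now
suffices to prove that each $\tilde u$ scatters.

Let $\mathcal X_p$ consist of the smooth $h$ with
$r^{-p}\partial_{t,x}^\alpha h\in L^2(\{t\ge0,\ r\ge R\})$ for all
$\alpha$ and all $R>R_0$. The operator $\mathcal R$ maps $\mathcal X_p$
to $\mathcal X_{p-2}$. Applying \eqref{mainest} to $\partial_t^ju$ and
$\C\partial_t^ju$, we find that $\partial_r\partial_t^ju$,
$r^{-1}\partial_t^ju$, and $r^{-1}\Delta_z\partial_t^ju$ have finite $LE$
norms. Hence $r^{-2}\partial_t^ju$ and $r^{-1}\nabla_x\partial_t^ju$ are
square integrable on $r\ge R_0$, for every $j$.

We now use interior elliptic estimates on unit balls, with induction on
the number of $x$ derivatives. The equation for $u$ gives
$u\in\mathcal X_2$. Next, the equation
\[
 \Delta_x\nabla_xu=(\partial_t^2+\mu^2)\nabla_xu-\nabla_x\mathcal Ru
\]
gives $\nabla_xu\in\mathcal X_1$. Therefore
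$\tilde u=\Delta_xu+\mathcal Ru\in\mathcal X_1$, and
$\mathcal R\tilde u\in\mathcal X_{-1}$. It follows that
\[
 h:=(-\partial_t^2+\Delta_x-\mu^2)(\beta\tilde u)
 \quad\text{satisfies}\quad\la x\ra h\in L^2([0,\infty)\times\R^n).
\]

By Duhamel's formula, it remains to show that
$\int_0^\infty e^{\pm it\sqrt{\mu^2-\Delta}}h(t)\,dt$ converges in
$L^2$. This follows by applying the flat smoothing estimate
\begin{equation}\label{kato}
 \Bigl\|\int e^{\pm it\sqrt{\mu^2-\Delta}}h(t)\,dt\Bigr\|_{L^2}
 \lesssim\|\la x\ra h\|_{L^2_{t,x}}
\end{equation}
to the tails of the integral. The estimate is standard (compare
\cite{KY}), and the proof is short. Radial integration and Hardy's
inequality give
\[
 \int_{|\xi|=\varrho}|\hat k|^2
 \le2\int_{|\xi|>\varrho}\frac\varrho{|\xi|}|\hat k|\,|\nabla\hat k|\,d\xi
 \lesssim\min(\varrho,1)\|\la x\ra k\|_{L^2}^2.
\]
Apply this to $k=\int e^{\pm it\omega}h\,dt$, where
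$\omega=\sqrt{\mu^2+\varrho^2}$, and integrate in $\varrho$. Since
$\min(\varrho,1)\,d\varrho\lesssim d\omega$, Plancherel's theorem gives
\eqref{kato}.
\end{proof}

Our last result combines Theorem \ref{main} with weighted Sobolev
inequalities, in the manner of \cite{KSS}. No sign condition is placed
on the nonlinearity.

\begin{theorem}\label{nonlinear}
Let $\mu>0$, let $\mathcal N\in C^\infty(\R)$ satisfy
$\mathcal N(u)=O(u^3)$ at $0$, and let $(u_0,u_1)\in\mathcal D$. For all
sufficiently small $\delta>0$, the equation
$(\Box_g-\mu^2)u=\mathcal N(u)$ with data $\delta(u_0,u_1)$ has a global
smooth solution in $\M$. It satisfies \eqref{local} and scatters in the
sense of Theorem \ref{scattering}.
\end{theorem}

\begin{proof}
Let $\Gamma$ range over the operators $\partial_t^j\Omega^\alpha$ with
$j+2\lceil|\alpha|/2\rceil\le2n$. On a slab $0\le\tit\le T$ where the
solution exists, set
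\[
 |||h|||=\sup_\tit E[h]^{1/2}+\|\partial_rh\|_{LE}+\|r^{-1}h\|_{LE},
 \qquad M(T)=\sum_\Gamma|||\Gamma u|||.
\]
Elliptic estimates for $\Delta_z$ and induction on $l$ give
$M(T)\lesssim\sum_{j+2l\le2n}|||\partial_t^j\C^lu|||$. Since
\[
 (\Box_g-\mu^2)\partial_t^j\C^lu=F^{-1}\partial_t^j\C^l\bigl(F\mathcal N(u)\bigr),
\]
we deduce from \eqref{mainest} that
\[
 M(T)\lesssim\delta+\sum_\Gamma\|\Gamma\mathcal N(u)\|_{L^1L^2}.
\]

On the annulus $R\le r\le2R$, the fundamental theorem of calculus gives
\[
 \sup_r\int h^2\,d\sigma\lesssim R^{2-n}
 \int\bigl((\partial_rh)^2+r^{-2}h^2\bigr)r^{n-1}dr\,d\sigma.
\]
The right side is $\lesssim|||h|||^2$ at each time, and its time
integral is $\lesssim R^{3-n}|||h|||^2$. As $n\ge4$, the latter bound
can be summed over dyadic $R$. By Sobolev embedding on the sphere,
\[
 \|\partial_t^j\Omega^\alpha u\|_{L^2L^\infty\cap L^\infty L^\infty}\lesssim M(T),
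 \qquad j+|\alpha|\le n.
\]
While $M(T)\le1$, each $\Gamma\mathcal N(u)$ is bounded by a sum of
products of at least three factors $|\Gamma u|$, and at most one factor
has order greater than $n$. We put a factor of highest order in
$L^\infty L^2$, using $\mu>0$. Two others go in $L^2L^\infty$, and the
rest in $L^\infty L^\infty$. Thus $M(T)\lesssim\delta+M(T)^3$, and a
continuity argument gives $M(T)\lesssim\delta$. The solution remains
bounded, and so it is global. Since $\mathcal N(u)\in L^1L^2$, Theorems
\ref{main} and \ref{scattering} apply to it.
\end{proof}

\end{document}
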